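\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\longrightarrow}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\title[$D$-minimal models and contractions of type $D_5$]{Short proofs for families of $D$-minimal models and for 3-fold divisorial contractions of type $D_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30 (primary), 14B05 (secondary)}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a smooth curve on a terminal 3-fold $X$ whose general section through $\Gamma$ has a $D_5$ point. Tziolas determined when $\Gamma$ is the center of a terminal divisorial contraction. We prove his criterion by writing down the contraction and computing a Jacobian on one affine chart. The proof also corrects the index of the contraction, which can be $5$ or $6$ as well as $4$. We give a separate short proof of his theorem on $D$-minimal models in families.
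\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $0\in X$ be a terminal 3-fold singularity of index one and $\Gamma$ a smooth curve through $0$. At most one terminal divisorial contraction $Y\la X$ has center $\Gamma$, and one would like to read off from the equation of $X$ whether it exists. The answer depends on the general section $S$ of $X$ containing $\Gamma$. Tziolas treated sections of type $D_{2n}$ in \cite{Tzi03} and sections of type $D_5$ in \cite[Theorem 3.6]{Tzi05}. Our main purpose is to give an elementary proof of the second result.

The proof in \cite{Tzi05} blows up $\Gamma$, makes an exceptional divisor $\QQ$-Cartier by further blow ups and contractions, and then contracts the other exceptional divisor. For general $X$ this is done on a degeneration, and the result is carried back to $X$ by a theory of $D$-minimal models in families. The central statement of that theory is \cite[Theorem 2.4]{Tzi05}: these models form a family when the number of crepant divisors is constant. We reprove it, in any dimension, as Theorem~\ref{crepant}. The general tools are those of \cite{Tzi05}, but the tower of extractions used there is replaced by one count based on the negativity lemma.

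Our proof of the classification, Theorem~\ref{D5}, uses neither families nor the minimal model program. Take $\Gamma$ to be the $z$-axis and write the equation of $X$ as $zq+r=0$, with $r$ free of $z$. Then $q$ vanishes along $\Gamma$ to a higher order than its monomials suggest, so we adjoin it as a coordinate $u$ and make a weighted blow up. One case needs a second new coordinate. Inversion of adjunction shows that the result is terminal outside a single chart. In that chart the central fiber is a finite union of lines. In the only case where terminality is in doubt, the Jacobian minors along each line are linear in $u$, and the conditions of Tziolas say that they vanish identically.

One assertion of \cite[Theorem 3.6]{Tzi05} has to be changed. That theorem ends by stating that $Y$ always has index $4$. This is true over a $cD_5$ point, but Example~\ref{ex} shows that it is false over some $cD_4$ points. We prove all the existence and non-existence assertions as stated, and we determine the index in every case.

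The closest earlier work in method is that of Chen, Chen and Chen \cite{CCC24}. They show that divisorial contractions to smooth curves become weighted blow ups after suitable coordinates are adjoined, and classify them by an algorithm that compares valuations. We use none of their theory, but the idea of re-embedding is the same, and we claim no priority for the models themselves. Our second new coordinate comes from Cramer's rule, as in the unprojections of Prokhorov and Reid \cite{PR12} and Ducat \cite{Duc14}. The normal form, which we derive again, and the crepant pull back of the pair $(X,S)$ appear in \cite{Tzi03}. What we add is the reduction of the whole criterion to a linear computation on one chart.

\section{Notation and terminology}

We work over $\CC$ and follow \cite{KM98} for singularities of pairs and for the discrepancies $a(G,X,\Delta)$. The birational transform of a divisor $D$ on a model $Y$ is written $D^Y$. The index of $Y$ is the least $k>0$ such that $kK_Y$ is Cartier.

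Let $X$ be canonical. An exceptional divisor $G$ over $X$ is \emph{crepant} if $a(G,X)=0$. Every resolution of $X$ contains all the crepant divisors. We write $e(X;B)$ for the number of those with center in a closed set $B$, and $e(X)=e(X;X)$. A \emph{terminalization} is a crepant projective birational morphism from a terminal variety. For a Weil divisor $D$, the \emph{$D$-minimal model} is the small projective birational morphism $Z\la X$ with $Z$ normal and $D^Z$ $\QQ$-Cartier and relatively ample.

If $X$ is flat over a curve $T$, a \emph{family of divisors} is a Weil divisor $D$ whose components are flat over $T$. We put $e(X_t;D_t)=e(X_t;X_t\cap\operatorname{supp}D)$.

We use the following known results. The last two are needed only in Section~2.

\begin{enumerate}
\item[(A)] Let $S$ be a normal klt Cartier divisor on a normal $\QQ$-Gorenstein variety $X$. Then $(X,S)$ is plt near $S$. If $(Y,S')$ is plt and $S'$ is a prime divisor, then $S'$ is normal \cite[5.50, 5.51]{KM98}.

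\item[(B)] Terminal 3-fold singularities are isolated, and isolated cDV points are terminal \cite{Rei83}. In particular, an isolated 3-fold hypersurface singularity whose quadratic part has rank at least $2$ is terminal.

\item[(C)] A smooth curve $\Gamma$ through a $D_5$ point $0\in S$ meets an end curve of the minimal resolution. It has type $DF_l$ if this is the end of the long arm, and type $DF_r$ otherwise. There are coordinates in which $\Gamma$ is $x=y=0$ and $S$ is defined by
\[
F_S=y^2+xz^2+x^4\quad(DF_l),\qquad F_S=x^2+y^2z+xz^2\quad(DF_r).
\]
This is due to Jaffe \cite{Jaf92}; see \cite[Theorem 4.1, Lemma 4.2]{Tzi03}. We also recall that $v^2+g=0$, with $g$ of order at least $3$ in two other variables, is a $D_4$ point exactly when the cubic part of $g$ has three distinct linear factors.

\item[(D)] The total space of a flat family of canonical varieties over a smooth curve is canonical \cite{Kaw99}.

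\item[(E)] A canonical variety has a $\QQ$-factorial terminalization, and a $D$-minimal model for every $D$ \cite{BCHM10}. See \cite{LM22} for varieties that are not quasi-projective.
\end{enumerate}

\section{Families of $D$-minimal models}

This section is independent of the next one.

\begin{theorem}\label{crepant}
Let $X\la T$ be a proper flat family of canonical varieties over a smooth curve, $D$ a family of divisors and $0\in T$. Then $e(X_0)\geq e(X_t)$ for $t$ near $0$. Furthermore:
\begin{enumerate}
\item If $e(X_t)$ is constant, then after a finite base change there is a $\QQ$-factorial terminal $Y\la X$ such that every $Y_t\la X_t$ is a terminalization.
\item If $e(X_t;D_t)$ is constant, then every fiber of the $D$-minimal model of $X$ is the $D_t$-minimal model of $X_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (D) and (A), $X$ is canonical and every $(X,X_t)$ is plt. An exceptional divisor $G$ with center in $X_t$ has $a(G,X)\geq a(G,X,X_t)+1>0$, so all crepant divisors dominate $T$. Hence on a normal crepant model $Y\la X$ the fiber $Y_t$ is the birational transform of $X_t$, and $(Y,Y_t)$ is plt. Thus $Y_t$ is normal, and it is crepant over $X_t$ by adjunction.

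Let $Z\la X$ be small, projective and birational, with $Z$ normal, and an isomorphism outside a closed set $B\subset X$. Let $\delta$ be the number of exceptional divisors of $Z_0\la X_0$. Make a finite base change after which every crepant divisor has irreducible general fiber over $T$. This preserves the fibers, and hence the normality of $X$ and $Z$. Restricting a resolution to a general fiber $X_t$ shows that $X$ has exactly $n=e(X_t;B_t)$ crepant divisors $E_1,\dots,E_n$ with center in $B$.

Let $Y\la Z$ be a $\QQ$-factorial terminalization. The $E_i$ are divisors on $Y$, exceptional over $Z$, and they dominate $T$. So every component of $E_i|_{Y_0}$ is exceptional over $Z_0$ and lies over $B_0$. The divisors $E_i|_{Y_0}$ are linearly independent. Indeed, if $\sum c_iE_i$ restricts to zero on $Y_0$, then by specialization it has degree zero on every curve of the generic fiber. It then vanishes by the negativity lemma \cite[3.39]{KM98}. The $E_i|_{Y_0}$ therefore have at least $n$ components between them, and for general $t$
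\[
e(X_t;B_t)+\delta\ \leq\ \#\{\text{exceptional divisors of $Y_0\la X_0$ over $B_0$}\}\ \leq\ e(X_0;B_0).
\]
Neither the base change nor $Y$ depends on the point $0$.

Taking $Z=B=X$ gives $e(X_t)\leq e(X_0)-e(Y_0)$. This proves the inequality. If $e(X_t)$ is constant, it also shows that every fiber of $Y$ is terminal, which is (1).

For (2), let $Z$ be the $D$-minimal model and $B=\operatorname{supp}D$. Then $\delta=0$ at every point of $T$, so each $Z_t\la X_t$ is small. The divisor $D^Z|_{Z_t}$ is $\QQ$-Cartier and relatively ample, and it agrees with $D_t$ over the smooth locus of $X_t$. Hence $Z_t$ is the $D_t$-minimal model.
\end{proof}

\section{Divisorial contractions of type $D_5$}

From now on $0\in X$ is the germ of a terminal 3-fold singularity, $\Gamma$ is a smooth curve through $0$, and $S$ is the general hyperplane section containing $\Gamma$.

\begin{definition}
A \emph{terminal contraction} to $\Gamma$ is a proper birational morphism $f\colon Y\la X$ such that $Y$ is terminal, $E=f^{-1}(\Gamma)$ is an irreducible divisor, $Y-E\cong X-\Gamma$, and $-K_Y$ is $f$-ample.
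\end{definition}

Since $E$ is $\QQ$-Cartier, $Y$ is $\QQ$-factorial exactly when $X$ is. So this further requirement, made in \cite{Tzi05}, concerns $X$ alone, and we do not impose it.

\begin{theorem}\label{D5}
Suppose that $0\in S$ is a $D_5$ point.
\begin{enumerate}
\item If $\Gamma\subset S$ has type $DF_l$, no terminal contraction to $\Gamma$ exists.
\item If it has type $DF_r$, there are coordinates in which $\Gamma$ is $x=y=t=0$ and $X$ is defined by
\begin{equation}\label{right}
F=x^2+y^2z+xz^2+t\,[\,xz\psi(z,t)+axt^k+\phi(y,z,t)\,].
\end{equation}
Here $k\geq1$, and $\phi=\sum a_{i,j,l}\,y^iz^jt^l$ has order at least $2$ and contains neither $y^2$, nor $yz$, nor a power of $z$. Fix any such coordinates, and let $b$ be the coefficient of $xt^2$ in $F$.
\begin{enumerate}
\item If $0\in X$ is $cD_4$, a terminal contraction exists.
\item If $0\in X$ is $cD_5$, then $\phi$ has order at least $3$, and a terminal contraction exists if and only if neither of the following holds:
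\begin{gather}
a_{0,0,4}=a_{1,0,2}=2a_{0,1,2}-b\psi(0,0)=4a_{0,0,3}-b^2=0,\tag{i}\\
a_{0,2,1}^2-ba_{0,2,1}+a_{0,0,3}=a_{0,1,2}-a_{0,2,1}\psi(0,0)=0.\tag{ii}
\end{gather}
\end{enumerate}
\item Suppose that a terminal contraction $Y\la X$ exists, and put
\[
p=y^2+a_{0,1,1}t^2,\qquad c=t^2(a_{1,0,1}y+a_{0,0,2}t).
\]
If $c=0$, in particular if $X$ is $cD_5$, then $Y$ has index $4$. If $c\neq0$, the index is $6$ when $p$ and $c$ are coprime, and $5$ otherwise.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex}
Consider the isolated singularities
\[
x^2+y^2z+xz^2+t^3=0,\qquad x^2+y^2z+xz^2+yt^2=0,
\]
with $\Gamma$ the $z$-axis. A general section through $\Gamma$ is $t=g(x,y,z)$ with $g\in(x,y)$. For the weights $(4,3,2)$ on $(x,y,z)$, the first three terms have weight $8$ and the last has weight at least $9$, so the section is $D_5$. The tangent to $\Gamma$ is the double root of the cubic term modulo $x$, so the type is $DF_r$. The two contractions have index $6$ and $5$ respectively.

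The first is the quotient of
\[
xz+y^2=su,\qquad zu+t^3+sx^2=0,\qquad (x,y,t,u)\neq0,
\]
by $\CC^*$, acting on $(z,s,x,y,t,u)$ with weights $(0,-1,2,1,1,3)$. At the origins of the charts $x=1$ and $u=1$ one can eliminate $z$ and $s$. This exhibits points of type $\frac12(1,1,1)$ and $\frac13(2,1,1)$.
\end{example}

The proof of Theorem~\ref{D5} rests on a construction and three lemmas.

\begin{lemma}\label{forms}
In type $DF_r$, the equation of $X$ can be put in the form \eqref{right}, and then $X$ is $cD_4$ if and only if $(p,c)\neq(y^2,0)$. In type $DF_l$ it can be put in the form
\begin{equation}\label{left}
F=y^2+xz^2+h(x,z,t),\qquad h\in(x,t)^2\cap(x,z,t)^4.
\end{equation}
In both cases $\Gamma$ is the $z$-axis.
\end{lemma}

\begin{proof}
Let $t=0$ define $S$. By (C) we may assume that $X$ is a hypersurface $F=0$ with $F|_{t=0}=F_S$. Write $\{x,y\}=\{v,v'\}$, where $v^2$ is the quadratic part of $F_S$. Weierstrass preparation in $v$, followed by a translation of $v$ by a multiple of $t$, gives $F=F_S+t\phi(v',z,t)$.

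Since $S$ is general, the section $t=\beta v'$ is $D_5$ for all small $\beta$. It is thus singular with quadratic part of rank one, which forces $\phi$ to have order at least $2$. Let $\Theta(v',z,t)$ be the cubic part of $F|_{v=0}$. As the section is not $D_4$, the line $t=\beta v'$ meets the plane cubic $\Theta=0$ in a multiple point. These lines belong to the pencil through $P=(0:1:0)$. By Bertini's theorem, either the cubic is singular at $P$ or it contains a double line.

In type $DF_l$ we have $\Theta|_{t=0}=xz^2$, so $P$ is a smooth point and there is a double line. After adding constant multiples of $t$ to $x$ and $z$ we get $\Theta=xz^2$. In type $DF_r$ we have $\Theta|_{t=0}=y^2z$, so a double line would pass through $P$. Thus $P$ is singular in any case, and $\Theta$ has no term $z^2t$. Adding constant multiples of $t$ to $y$ and $z$ removes $yzt$ and $y^2t$. Translating $v$ once more restores the shape $F_S+t\phi$ and does not change $\Theta$.

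In both types $\phi(0,z,0)=z^3\eta(z)$ for some $\eta$. The substitution $x\mapsto x-tz\eta(z)$ now gives \eqref{left} or \eqref{right}.

For any equation \eqref{right} we have $\Theta=zp+c$, and the general section through $0$ is $D_4$ exactly when $\Theta$ is reduced. The square of a repeated factor must divide both $p$ and $c$. This happens only for $(p,c)=(y^2,0)$.
\end{proof}

\begin{construction}\label{blowup}
Let $X$ be given by \eqref{right} or \eqref{left}, and take $S$ to be the section $t=0$. Let $\nu$ be the order of vanishing along $\Gamma$ of functions on $X$. We have $F\equiv xz^2$ modulo $(x,y,t)^2$. Hence $\nu(x)\geq2$, and $y,t$ generate the ideal of $\Gamma$ along $\Gamma-\{0\}$.

Let $h_1,\dots,h_n$ be functions on $X$ with integer weights $1\leq d_i\leq\nu(h_i)$. The first three are always $x,y,t$, with weights $2,1,1$. Let $V$ be the closure in $X\times\CC_s\times(\CC^n-\{0\})$ of the graph of
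\[
(h_1/s^{d_1},\dots,h_n/s^{d_n}),\qquad s\neq0.
\]
We denote the first three coordinates of $\CC^n$ by $x,y,t$ again. Then $V\la X$ is given by $(s^2x,sy,z,st)$, and we regard $V$ as a 4-fold in the space $\CC^{n+2}$ with coordinates $z,s,x,y,t,\dots$.

The group $\CC^*$ acts with weights $(0,-1,d_1,\dots,d_n)$. The quotient of $V$ is the weighted blow up $\operatorname{Proj}\bigoplus_j J_j$, where $J_j$ is generated by the monomials in the $h_i$ of weight at least $j$. Let $f\colon Y\la X$ be its normalization.

On $X-\{0\}$ we have $J_j=I_\Gamma^j$. So there $f$ is the ordinary blow up of $\Gamma$, the map $V\la Y$ is a $\CC^*$-bundle over a smooth 3-fold, and $s$ is an equation of the exceptional divisor. The part of $V$ over $0$ is $V_0=V\cap\{s=z=0\}$. Let $U\subset Y$ be the chart $t\neq0$. It is the normalization of $V\cap\{t=1\}$.
\end{construction}

\begin{lemma}\label{chart}
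Suppose that $\dim V_0\leq2$.
\begin{enumerate}
\item A terminal contraction to $\Gamma$ exists if and only if $U$ is terminal, and in that case it is $f$.
\item Let $Q\in V$ have stabilizer of order $\rho$. If $\rho=1$, or if $V$ is normal at $Q$, then $Y$ has index $\rho$ at the points corresponding to $Q$.
\item Suppose that, near a point with $s=z=0$, some $n-2$ equations define $V$ on $\{s\neq0\}$, and that their zero scheme meets $\{s=z=0\}$ in dimension at most $2$. Then near that point this scheme is $V$, and it is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\dim f^{-1}(0)\leq1$, the morphism $f$ has a single exceptional divisor $E$. For divisible $j$, the line bundle $\sheaf_Y(j)$ agrees with $\sheaf_Y(-jE)$ in codimension one. So $-E$ is $\QQ$-Cartier and $f$-ample, $E=f^{-1}(\Gamma)$, and
\[
K_Y=f^*K_X+E,\qquad K_Y+S^Y=f^*(K_X+S).
\]
Any terminal contraction $Y'\la X$ is the blow up of $\Gamma$ at its general point. Indeed, a general transversal slice is a birational morphism of smooth surfaces with $-K$ relatively ample. Thus $Y'$ and $Y$ are isomorphic in codimension one. Both have $-K$ ample over $X$, so $Y'\cong Y$.

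It remains to see that $Y$ is terminal if $U$ is. The set $Y-U$ is the zero locus of a section of a line bundle, so it has pure codimension one and equals $S^Y$. By (A), $(X,S)$ is plt. Its discrepancies are integers, so it is canonical. An exceptional divisor $G$ over $Y$ with center in $S^Y$ therefore satisfies
\[
a(G,Y)>a(G,Y,S^Y)=a(G,X,S)\geq0.
\]

(2) The index of $Y$ is that of $E$. The number $\rho$ is the greatest common divisor of the weights of the coordinates that are nonzero at $Q$. So some Laurent monomial $M$ in them has weight $\rho$, and $s^\rho M$ is a local equation of $\rho E$. Conversely, suppose that $V$ is normal at $Q$ and that $g$ is a local equation of $jE$. Then $g/s^j$ is a unit of weight $j$ at $Q$, so $\rho$ divides $j$.

(3) Every component of the scheme through the point has dimension at least $4$. A component inside $\{s=0\}$ would meet $\{z=0\}$ in dimension at least $3$, so there is none. The scheme is thus a generically reduced complete intersection, and it equals $V$. It is smooth outside $V_0$, hence normal by Serre's criterion.
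\end{proof}

\begin{lemma}\label{line}
Let $\Phi_1=\dots=\Phi_j=0$ define a 3-fold in $\CC^{j+3}$ containing a line $L$. Suppose that $d\Phi_1\wedge\dots\wedge d\Phi_j$, as a vector valued function on $L$, has a simple zero at $Q$. Then at $Q$ the 3-fold is a hypersurface whose quadratic part has rank at least $2$.
\end{lemma}

\begin{proof}
The Jacobian has rank $j-1$ at $Q$, since a smaller rank would give a double zero. So $j-1$ of the equations define a smooth 4-fold. Choose coordinates $v_0,\dots,v_3$ on it, centered at $Q$, with $L$ the $v_0$-axis. The differential of the remaining equation has a simple zero along $L$. Its quadratic part is therefore $v_0\ell+\ell'$, where $\ell\neq0$ is linear and $\ell'$ is quadratic in $v_1,v_2,v_3$. This is not a square.
\end{proof}

\subsection{Proof of Theorem~\ref{D5}}

Suppose first that the type is $DF_l$. Apply Construction~\ref{blowup} to \eqref{left} with $x,y,t$ alone. After substitution and division by $s^2$, a monomial $x^iz^jt^l$ of $h$ becomes $x^iz^jt^ls^{2i+l-2}$. This lies in $(z,s)^2$, because $i+l\geq2$ and $i+j+l\geq4$. The transformed equation is thus $y^2$ modulo $(z,s)^2$. Lemma~\ref{chart} applies, and $U$ is singular along the line $y=z=s=0$. This proves part (1).

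Now let $X$ be given by \eqref{right}. By Lemma~\ref{forms}, $X$ is $cD_4$ exactly when $\phi$ has a nonzero quadratic part. Write
\[
F=zq(x,y,z,t)+r(x,y,t).
\]
Put $m=3$ if $c\neq0$ and $m=4$ if $c=0$. The functions
\[
\tilde q=s^{-2}q(s^2x,sy,z,st),\qquad \tilde r=s^{-m}r(s^2x,sy,st)
\]
are holomorphic. We have $\tilde q|_{s=z=0}=p$, and $\tilde r|_{s=0}=c$ when $m=3$. On $X$ we have $zq=-r$, so $\nu(q)\geq m$. We may therefore add $q$, with weight $m$, to the functions of Construction~\ref{blowup}. Call the new coordinate $u$. Where $s\neq0$, the 4-fold $V$ is defined by
\begin{equation}\label{two}
e_1:=\tilde q-s^{m-2}u=0,\qquad e_2:=zu+\tilde r=0.
\end{equation}

\medskip
\noindent\textit{Case 1: $c=0$.} Put $s=z=0$ in \eqref{two}. If $t=0$, we get $y=x=0$, a single orbit with stabilizer of order $4$. If $t=1$, we get $p(y,1)=0$ and a monic quadratic equation in $x$. The solutions form finitely many lines
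\[
L=\{x=x_0,\ y=y_0,\ z=s=0\},
\]
each with coordinate $u$. By Lemma~\ref{chart}, the equations \eqref{two} define $V$, it is normal, and $Y$ has index $4$.

We work in the chart $t=1$. Along $L$ the covectors $d\tilde q$ and $d\tilde r$ are constant, and
\[
de_1\wedge de_2=d\tilde q\wedge d\tilde r+u\,d\tilde q\wedge dz.
\]
If this vanishes identically on some $L$, then $U$ is singular along $L$ and is not terminal. Otherwise it has at most one zero on each $L$, which is simple, and $U$ is terminal by Lemma~\ref{line} and (B). Now $\tilde r$ does not involve $z$. So $U$ fails to be terminal exactly when, on some $L$,
\begin{equation}\label{bad}
d\tilde q=0,\qquad\text{or}\qquad d\tilde q\in\CC\,dz\ \text{ and }\ d\tilde r=0.
\end{equation}

If $X$ is $cD_4$, then $a_{0,1,1}\neq0$. So $\partial\tilde q/\partial y=2y_0\neq0$, and \eqref{bad} is impossible.

If $X$ is $cD_5$, then $y_0=0$. Let $b'$ be the coefficient of $xt^3$ in $F$, and note that $bb'=0$. Modulo $(y,z,s)^2$ we have
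\begin{align*}
\tilde q&\equiv(x+a_{0,2,1})\,z+(\psi(0,0)x+a_{0,1,2})\,s,\\
\tilde r&\equiv x^2+bx+a_{0,0,3}+a_{1,0,2}\,y+(a_{0,0,4}+b'x)\,s.
\end{align*}
The lines correspond to the roots $x_0$ of $x^2+bx+a_{0,0,3}$. Both alternatives in \eqref{bad} require $\psi(0,0)x_0+a_{0,1,2}=0$. The first requires in addition that $x_0=-a_{0,2,1}$, and this gives (ii). The second requires in addition that $x_0=-b/2$ and $a_{1,0,2}=a_{0,0,4}=0$, and this gives (i). Part (2b) is proved.

\medskip
\noindent\textit{Case 2: $c\neq0$, and $p,c$ are coprime.} For $s=z=0$ the equations \eqref{two} read $p=c=0$, that is, $y=t=0$. So Lemma~\ref{chart} applies, and $f^{-1}(0)$ is the line $\PP(2,3)$ with coordinates $x,u$. It does not meet $U$, so $U$ is smooth and $f$ is a terminal contraction. The two coordinate points have index $2$ and $3$, and hence $Y$ has index $6$.

\medskip
\noindent\textit{Case 3: $c\neq0$, and $p,c$ have a common factor.} This factor is not $t$. After adding a constant multiple of $t$ to $y$, we have $p=y(y+\lambda t)$ and $c=\mu yt^2$ with $\mu\neq0$. Now \eqref{two} has a two-dimensional fiber $y=0$ over the origin, and we need one more coordinate. Write
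\[
e_1=Az+By+Cs,\qquad e_2=uz+\mu t^2y+Ns,
\]
where $B=y+\lambda t$ and $A=(\tilde q|_{s=0}-p)/z$. The functions $A,C,N$ have weights $2,3,4$, and modulo $(y,t)$ they are $x,-u,x^2$. The vectors $(A,B,C)$ and $(u,\mu t^2,N)$ both annihilate $(z,y,s)$. So for $s\neq0$ their cross product is $w\cdot(z,y,s)$, with $w$ of weight $5$. That is, the following vanish:
\[
g_1=BN-\mu t^2C-wz,\qquad g_2=Cu-AN-wy,\qquad g_3=\mu t^2A-Bu-ws.
\]
By the third equation, $s^5w$ is the function $\mu t^2A-Bq$ on $X$, written in the original coordinates. By the first, it vanishes to order at least $5$ along $\Gamma$. Add it, with weight $5$, to the functions of Construction~\ref{blowup}.

The five equations $e_i=g_j=0$ hold on the new $V$ and define it where $s\neq0$. They satisfy the identities
\begin{gather*}
Ag_1+Bg_2+Cg_3=-we_1,\qquad ug_1+\mu t^2g_2+Ng_3=-we_2,\\
sg_1-zg_3=Be_2-\mu t^2e_1.
\end{gather*}
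So $g_1,g_2,g_3$ generate their ideal where $w\neq0$, and $e_2,g_1,g_3$ generate it where $t\neq0$.

Put $s=z=0$ in the five equations. Then $p=c=0$, so $y=0$. If $t=0$, we get $u^2+x^3=0$. This is a curve in $\PP(2,3,5)$, and its only point with nontrivial stabilizer is $x=u=0$, where the order is $5$. If $t=1$, we get
\[
\mu A=\lambda u,\qquad \lambda N=\mu C.
\]
Here, by weights, $A-x$ is constant, and $C+u$ and $N-x^2$ are polynomials in $x$ of degree at most one. Whether or not $\lambda=0$, there are finitely many solutions $(x,u)$. They give finitely many lines $L$ with coordinate $w$. By Lemma~\ref{chart}, the equations define $V$ and it is normal wherever $w\neq0$ or $t\neq0$, and $Y$ has index $5$.

In the chart $t=1$, along each $L$,
\[
\frac{\partial(e_2,g_3,g_1)}{\partial(x,y,z)}=
\begin{pmatrix}0&\mu&*\\ \mu&*&*\\ *&*&*-w\end{pmatrix},
\]
where the stars are constants. The determinant is $\mu^2w$ plus a constant. So $de_2\wedge dg_3\wedge dg_1$ has at most one zero on $L$, and that zero is simple. By Lemma~\ref{line} and (B), $U$ is terminal, and $f$ is a terminal contraction.

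The three cases together prove parts (2a) and (3). \hfill$\Box$

\end{document}
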